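\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ps}{\mathbb{P}_{\mu^*}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dkl}{\mathrm{D_{KL}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbeta}{{\bm\beta}}
\newcommand{\bgamma}{{\bm\gamma}}
\newcommand{\btau}{{\bm\tau}}
\newcommand{\bxi}{{\bm\xi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
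\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{An Elementary Approach to Mean Field Empirical Bayes\\ in High-dimensional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of an unknown bounded prior in high-dimensional linear regression. Mukherjee, Sen and Sen proved convergence rates for the nonparametric maximum likelihood estimator (NPMLE) and for its naive mean field surrogate. We give short, self-contained proofs of both results under the same assumptions. For the NPMLE, the Cauchy--Schwarz inequality and a Taylor expansion replace all concentration and stability estimates. The argument also improves the squared Hellinger rate for $p$ coefficients from $p^{-1/6}$ to $(\log p)^2/p$, which is optimal up to logarithmic factors. For the surrogate, one Gaussian integral replaces the theory of nonlinear large deviations. Their approximation theorem for the oracle posterior is recovered as well, by a convexity argument.
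\end{abstract}

\noindent{\small\textbf{MSC:} Primary 62C12, 62G20; secondary 62J05.\\
\textbf{Keywords:} Hellinger affinity, nonparametric maximum likelihood, variational approximation.}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:model}
\by=\bX\bbeta+{\bm\varepsilon},\qquad \beta_1,\dots,\beta_p\stackrel{iid}{\sim}\mu^*,\qquad {\bm\varepsilon}\sim N(0,\sigma^2\bI_n),
\end{equation}
with $\bbeta$ and ${\bm\varepsilon}$ independent. The design $\bX\in\R^{n\times p}$ and the variance $\sigma^2>0$ are known. The prior $\mu^*$ is an unknown member of a class $\cP$. A candidate prior $\mu$ has marginal likelihood
\[
m_\mu(\by):=(2\pi\sigma^2)^{-n/2}\int\exp\Big(-\frac{\|\by-\bX\bbeta\|_2^2}{2\sigma^2}\Big)\,d\mu^{\otimes p}(\bbeta).
\]
The NPMLE maximizes $\log m_\mu(\by)$ over $\cP$. As this integral is hard to evaluate, variational empirical Bayes \cite{CS,KWCS} maximizes its naive mean field lower bound instead.

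The main result of Mukherjee, Sen and Sen \cite[Theorems 1 and 2]{MSS} gives non-asymptotic convergence rates for these two estimators. The difficulty is that $m_\mu$ does not factorize. They address it by introducing a pseudo-metric on priors, proving that $\log m_\mu$ is stable in it, and comparing its covering numbers with those in \cite{GV}. They then concentrate $\log m_\mu$ by a log-Sobolev inequality for mixtures \cite{CCN}. To pass to the mean field estimator, they invoke a nonlinear large deviation theorem of Augeri \cite{Aug}.

We prove both theorems without any of these tools, using two observations.
\begin{itemize}
\item[(i)] \emph{The square root of the likelihood ratio is easier to handle than its logarithm.} Its expectation is a Hellinger affinity, which can only increase when we add noise that makes the observations independent. This remains true for unnormalized densities, so it applies to an upper envelope of a whole group of priors. Markov's inequality then suffices (Theorem~\ref{thm:ml}).
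\item[(ii)] \emph{For a concave exponent, the mean field upper bound is Jensen's inequality.} Averaging over a Gaussian linear term makes any quadratic exponent concave, and the cost of doing so is an explicit determinant (Theorem~\ref{thm:mf}).
\end{itemize}
Both conclusions come out stronger than in \cite{MSS}. In particular, we determine the rate of the NPMLE up to logarithmic factors, a question left open there. We also give a short proof of the remaining theorem of that paper, on posterior inference (Theorem~\ref{thm:post}). The only result we quote is Marton's transportation inequality, and it is needed only for Theorem~\ref{thm:post}(iii).

\subsection{Prior art}

\noindent\textbf{Empirical Bayes with dependent observations}: The closest work is \cite{MSS}. From it we take the reduction to the least squares estimator and two ways of comparing correlated noise with white noise: splitting off a white component, and adding noise until the total is white. The second is used there to bound a Kullback--Leibler divergence. Fan, Guan, Shen and Wu \cite{FGSW} prove consistency of approximate NPMLEs under weaker design conditions, which allow $n<p$. Lee and Deb \cite{LD} study the mean field estimator for parametric priors, and Fan, Shen, Wang and Wu \cite{FSWW} develop a method of moments. Han and Zhang \cite{HZ} use a Brascamp--Lieb inequality to obtain a nearly parametric rate for a different estimator, which maximizes a composite likelihood that ignores the correlations. We are not aware of an earlier rate of this order for the maximizer of the full likelihood in \eqref{eq:model}.

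\medskip\noindent\textbf{Maximum likelihood for mixtures}: For independent data, it is classical to bound likelihood ratios through upper brackets and the Hellinger distance; see Wong and Shen \cite{WS}. It is also classical to discretize Gaussian mixtures through their moments; see Ghosal and van der Vaart \cite{GV}. Our proof of Theorem~\ref{thm:ml} adapts this scheme to a dependent likelihood.

\medskip\noindent\textbf{Naive mean field}: The trace condition for mean field behavior used below is due to Basak and Mukherjee \cite{BM}. Error bounds of the order in Theorem~\ref{thm:mf}(a) were proved by Jain, Koehler and Risteski \cite{JKR} for binary spins through correlation rounding, and by Eldan \cite{Eld} for bounded spins through stochastic localization. Thus our contribution to that part is the proof. The Gaussian averaging in it is the Hubbard--Stratonovich transform, which Koehler, Lee and Risteski \cite{KLR} apply to the large eigenvalues of an Ising model in order to sample from it. The resulting expectation is akin to Vitale's formula for the Wills functional \cite{Vit}.

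\medskip\noindent\textbf{Outline:} Sections~\ref{sec:ml}--\ref{sec:post} state the three theorems, numbered as in \cite{MSS}. Section~\ref{sec:disc} discusses their scope. Sections~\ref{sec:proofs} and~\ref{sec:proof3} contain the proofs.

\medskip\noindent\textbf{Notation:} We write $\Ps$ for the law of \eqref{eq:model}; the symbols $o_P$ and $O_P$ refer to this law as $p\to\infty$. Convolution is denoted by $\star$, and Gaussian laws may be degenerate. The squared Hellinger distance between densities is $d_{\mathcal H}^2(f,g):=1-\int\sqrt{fg}$. The Wasserstein distance with cost $\|\cdot\|_1$ is $d_{W_1}$. The \emph{cube} is $[-1,1]^p$.

\section{Nonparametric maximum likelihood}\label{sec:ml}

The two assumptions of \cite{MSS} are in force throughout.

\begin{assumption}\label{as:X}
There are constants $0<C_1\le1\le C_2$ with $C_1\bI\preceq\sigma^{-2}\bX^\top\bX\preceq C_2\bI$.
\end{assumption}

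\begin{assumption}\label{as:P}
The class $\cP$ is a weakly closed set of probability measures on $[-1,1]$, and $\mu^*\in\cP$.
\end{assumption}

We use the same loss as well, namely
\[
H^2(\mu):=d_{\mathcal H}^2\big(\mu\star N(0,C_1^{-1}),\ \mu^*\star N(0,C_1^{-1})\big).
\]
Given a possibly random $\varepsilon_p\ge0$, let $\hat\mu_\ML\in\cP$ maximize $\log m_\mu(\by)$ to within $\varepsilon_p$.

\begin{theorem}\label{thm:ml}
There is a constant $L$, depending only on $C_2$, such that for every $t>0$, with $\Ps$-probability at least $1-e^{-t}$,
\begin{equation}\label{eq:main}
pH^2(\mu)\le\frac12\log\frac{m_{\mu^*}(\by)}{m_\mu(\by)}+L\log^2(2p)+t\qquad\text{for all }\mu\in\cP.
\end{equation}
On this event,
\begin{equation}\label{eq:mlrate}
H^2(\hat\mu_\ML)\le\frac{\varepsilon_p/2+L\log^2(2p)+t}{p}.
\end{equation}
\end{theorem}

If $\varepsilon_p\le p^{5/6}$, the choice $t=p^{5/6}$ gives
\[
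\Ps\big(H^2(\hat\mu_\ML)\ge cp^{-1/6}\big)\le\exp(-p^{5/6})
\]
for some $c=c(C_2)$. This implies \cite[Theorem 1]{MSS}, where the right hand side is $C\exp(-p^{2/3}/C)$.

\begin{remark}[On the rate]
For $\varepsilon_p=O(\log^2p)$, the bound \eqref{eq:mlrate} is of order $(\log p)^2/p$. Suppose that $\sigma^{-2}\bX^\top\bX=\bI$, $C_1=1$, and $\cP$ contains all priors on $[-1,1]$. The problem is then to estimate a Gaussian mixture density from $p$ independent draws, for which the minimax rate is $\log p/(p\log\log p)$ \cite{CW}. So only logarithmic factors can be improved in general.
\end{remark}

\section{The naive mean field estimator}\label{sec:mf}

Write $\sigma^{-2}\bX^\top\bX=\mathrm{diag}(d_1,\dots,d_p)+A$, where $A$ has zero diagonal, and put $\bw:=\sigma^{-2}\bX^\top\by$. Assumption~\ref{as:X} gives $d_i\in[C_1,C_2]$ and $\|A\|_2\le C_2$.

\begin{definition}[Tilted priors]
For a prior $\mu$ on $[-1,1]$, $\gamma\in\R$ and $d>0$, let
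\[
d\mu_{\gamma,d}(b):=\exp\big(\gamma b-\tfrac d2b^2-c_\mu(\gamma,d)\big)\,d\mu(b),
\]
where $c_\mu(\gamma,d)$ makes the total mass one. For $\bgamma\in\R^p$, let $Q^\mu_\bgamma:=\prod_{i=1}^p\mu_{\gamma_i,d_i}$, and let $\bu^\mu(\bgamma)$ be its mean.
\end{definition}

The derivative in $\gamma$ of the mean of $\mu_{\gamma,d}$ is its variance. As $\gamma\to\pm\infty$, the mean tends to the endpoints of the interval $I_\mu:=(\inf\mathrm{supp}\,\mu,\ \sup\mathrm{supp}\,\mu)$. Hence $\bu^\mu$ is a bijection from $\R^p$ onto $I_\mu^p$, unless $\mu$ is a point mass.

For $\bv\in\R^p$, set $F_\bv(\bx):=-\frac12\bx^\top A\bx+\bv^\top\bx$ and
\[
Z_p(\bv,\mu):=\int e^{F_\bv}\,dQ^\mu_0,\qquad
M_p(\bgamma,\bv,\mu):=F_\bv(\bu^\mu(\bgamma))-\dkl(Q^\mu_\bgamma\|Q^\mu_0).
\]
Expanding $\|\by-\bX\bbeta\|_2^2$ shows that the posterior under $\mu$ is proportional to $e^{F_\bw}Q^\mu_0$, and that
\begin{equation}\label{eq:evidence}
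\log m_\mu(\by)=-\frac n2\log(2\pi\sigma^2)-\frac{\|\by\|_2^2}{2\sigma^2}+\sum_{i=1}^pc_\mu(0,d_i)+\log Z_p(\bw,\mu).
\end{equation}
The mean field objective $\ell(\mu)$ is the right hand side of \eqref{eq:evidence} with $\log Z_p(\bw,\mu)$ replaced by $\sup_\bgamma M_p(\bgamma,\bw,\mu)$. Let $\hat\mu_\MF\in\cP$ maximize $\ell$ to within $\varepsilon_p$.

\begin{theorem}\label{thm:mf}
\begin{enumerate}
\item[(a)] For every symmetric matrix $A$ with zero diagonal, every $\bv\in\R^p$ and every $\mu\in\cP$,
\[
0\le\log Z_p(\bv,\mu)-\sup_{\bgamma\in\R^p}M_p(\bgamma,\bv,\mu)\le p^{2/3}\,\Tr(A^2)^{1/3}.
\]
\item[(b)] For every $t>0$, with $\Ps$-probability at least $1-e^{-t}$,
\[
H^2(\hat\mu_\MF)\le\frac12\Big(\frac{\Tr(A^2)}p\Big)^{1/3}+\frac{\varepsilon_p/2+L\log^2(2p)+t}{p}.
\]
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 2(a)]{MSS} with the universal constant equal to one. Part (b), with $\varepsilon_p\le t=p^{5/6}$, implies \cite[Theorem 2(b)]{MSS}.

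\begin{remark}[Weak consistency]\label{rem:weak}
The function $H^2$ is continuous on the compact set $\cP$ and vanishes only at $\mu^*$. So if $\Tr(A^2)=o(p)$ and $\varepsilon_p=o_P(p)$, then $\hat\mu_\MF\to\mu^*$ weakly in probability.
\end{remark}

\section{Posterior inference}\label{sec:post}

Let $\mu^*$ be fixed and not a point mass. Denote by $\pi:=\Ps(\cdot\mid\by)$ the oracle posterior of $\bbeta$ and by $\widetilde\bu$ its mean. Define $\widetilde\btau$ by $\bu^{\mu^*}(\widetilde\btau)=\widetilde\bu$; it exists by Lemma~\ref{lem:match} below. The following condition is that of \cite{MSS}, written through the bijection $\bu^{\mu^*}$.

\begin{definition}[Well-separated optimizer]\label{def:sep}
A sequence of random vectors $\bu^*\in I_{\mu^*}^p$ is a well-separated optimizer if for each $\delta>0$ there is $\eta>0$ such that, with probability tending to one,
\[
M_p(\bgamma,\bw,\mu^*)\le\sup M_p(\cdot,\bw,\mu^*)-\eta p\qquad\text{whenever }\|\bu^{\mu^*}(\bgamma)-\bu^*\|_2^2>\delta p.
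\]
\end{definition}

\begin{theorem}\label{thm:post}
Suppose that $\Tr(A^2)=o(p)$ and that $\bu^*$ is a well-separated optimizer. Let $\mu^{(p)}\in\cP$ converge weakly to $\mu^*$ in probability. Let $\btau$ be any maximizer of $M_p(\cdot,\bw,\mu^{(p)})$, and put $\bu^{(p)}:=\bu^{\mu^{(p)}}(\btau)$. Then the following quantities are all $o_P(p)$:
\begin{enumerate}
\item[(i)] $\|\bu^*-\bu^{(p)}\|_2^2$ and $\|\bu^*-\widetilde\bu\|_2^2$;
\item[(ii)] $\dkl(\pi\|Q^{\mu^*}_{\widetilde\btau})$;
\item[(iii)] $d_{W_1}(\pi,Q^{\mu^*}_{\widetilde\btau})$ and $d_{W_1}(\pi,Q^{\mu^{(p)}}_{\btau})$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3]{MSS}. By Remark~\ref{rem:weak} it applies to $\mu^{(p)}=\hat\mu_\MF$ whenever $\varepsilon_p=o_P(p)$.

\section{Discussion}\label{sec:disc}

\begin{itemize}
\item[(1)] \textbf{The design}: The two halves of Assumption~\ref{as:X} have separate roles in Theorem~\ref{thm:ml}. The upper bound makes the likelihood a monotone function of a smoothed prior. The lower bound lets us whiten the noise. As in \cite{MSS}, the latter forces $n\ge p$, so our argument does not cover the designs with $n<p$ treated in \cite{FGSW}.
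\item[(2)] \textbf{The mean field term}: We do not claim that the first term in Theorem~\ref{thm:mf}(b) is sharp. For binary spins, the error in part (a) is known to be $O(\sqrt{p\,\Tr(A^2)})$ \cite{Aug2}. Our proof of (b) uses the upper bound in (a) only at the true prior, so any improvement at that one prior would carry over to $\hat\mu_\MF$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:ml} and Theorem~\ref{thm:mf}}\label{sec:proofs}

\subsection{Reduction to the least squares estimator}

Let $\bz:=(\bX^\top\bX)^{-1}\bX^\top\by$ and $\Sigma:=\sigma^2(\bX^\top\bX)^{-1}$. Then $\bz\mid\bbeta\sim N(\bbeta,\Sigma)$ and $C_2^{-1}\bI\preceq\Sigma\preceq C_1^{-1}\bI$. Let $\phi$ be the $N(0,C_2^{-1})$ density, and put $f_\mu:=\mu\star\phi$. For integrable $f:\R\to[0,\infty)$, define
\[
Tf:=f^{\otimes p}\star N(0,\Sigma-C_2^{-1}\bI),\qquad Sf:=f\star N(0,C_1^{-1}-C_2^{-1}).
\]
The map $T$ is monotone: $f\le g$ implies $Tf\le Tg$. Under the prior $\mu$, the density of $\bz$ is $Tf_\mu$, while $Sf_\mu$ is the density of $\mu\star N(0,C_1^{-1})$. Since $\|\by-\bX\bbeta\|_2^2=\|\by-\bX\bz\|_2^2+\|\bX(\bz-\bbeta)\|_2^2$,
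\begin{equation}\label{eq:ratio}
\frac{m_\mu(\by)}{m_{\mu^*}(\by)}=\frac{Tf_\mu(\bz)}{Tf_{\mu^*}(\bz)}.
\end{equation}

\subsection{Auxiliary lemmas}

The first lemma removes the dependence. Note that $f$ and $g$ need not integrate to one.

\begin{lemma}\label{lem:aff}
For integrable $f,g\ge0$, we have $\int_{\R^p}\sqrt{Tf\cdot Tg}\le\big(\int_\R\sqrt{Sf\cdot Sg}\big)^p$.
\end{lemma}

\begin{proof}
Let $\kappa:=N(0,C_1^{-1}\bI-\Sigma)$, so that $(Tf)\star\kappa=(Sf)^{\otimes p}$, and likewise for $g$. By Cauchy--Schwarz,
\[
\sqrt{Tf\cdot Tg}\star\kappa\le\sqrt{(Sf)^{\otimes p}\,(Sg)^{\otimes p}}
\]
at every point. Integrate over $\R^p$.
\end{proof}

The second lemma supplies the envelopes.

\begin{lemma}\label{lem:env}
There are a function $r\ge0$ with $\int r\le p^{-2}$ and a partition of $\cP$ into at most $\exp(L_0\log^2(2p))$ classes, such that $f_\mu\le f_\nu+r$ whenever $\mu$ and $\nu$ lie in the same class. The constant $L_0$ depends only on $C_2$.
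\end{lemma}

\begin{proof}
Expanding $e^{C_2xb}$ in the identity $\phi(x-b)=\phi(x)e^{C_2xb}e^{-C_2b^2/2}$ gives
\[
f_\mu(x)=\phi(x)\sum_{j\ge0}a_j(\mu)\frac{(C_2x)^j}{j!},\qquad a_j(\mu):=\int b^je^{-C_2b^2/2}\,d\mu(b)\in[-1,1].
\]
Put $\delta:=e^{-2C_2}/(2p^2)$, and classify $\mu$ by the integers $\lfloor(1+a_j(\mu))/(2^j\delta)\rfloor$, $j\ge0$. These lie in $[0,2/\delta]$ and vanish for $j>\log_2(2/\delta)$. So there are at most $(1+2/\delta)^{1+\log_2(2/\delta)}$ classes, which is a bound of the stated form. Within a class, $|a_j(\mu)-a_j(\nu)|\le2^j\delta$ for all $j$, and hence
\[
|f_\mu(x)-f_\nu(x)|\le\delta\,\phi(x)e^{2C_2|x|}=:r(x),\qquad\int r\le2\delta e^{2C_2}=p^{-2}.\qedhere
\]
\end{proof}

The third lemma is a case of the Pythagorean identity for relative entropy \cite{Csi}. It is not needed for Theorem~\ref{thm:ml}.

\begin{lemma}\label{lem:match}
Let $G$ be continuous on the cube, and let $P$ be the probability measure proportional to $e^GQ^\mu_0$. There is $\bgamma\in\R^p$ such that $P$ has mean $\bu^\mu(\bgamma)$, and
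\[
\log\int e^G\,dQ^\mu_0=\E_PG-\dkl(Q^\mu_\bgamma\|Q^\mu_0)-\dkl(P\|Q^\mu_\bgamma).
\]
\end{lemma}

\begin{proof}
If $\mu$ is a point mass, any $\bgamma$ will do. Otherwise each marginal of $P$ is equivalent to $\mu$, so its mean lies in $I_\mu$, and $\bgamma$ exists. Now take $P$-expectations in
\[
\log\frac{dP}{dQ^\mu_\bgamma}=G-\log\int e^G\,dQ^\mu_0-\log\frac{dQ^\mu_\bgamma}{dQ^\mu_0}.
\]
The last term is affine, so it has the same expectation under $P$ as under $Q^\mu_\bgamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ml}}

From each class of Lemma~\ref{lem:env}, choose a prior $\nu$ for which $H^2(\nu)$ is within $1/p$ of the supremum of $H^2$ over the class. Let $\cN$ be the set of these priors, and define
\[
W_\nu:=e^{pH^2(\nu)}\sqrt{\frac{T(f_\nu+r)(\bz)}{Tf_{\mu^*}(\bz)}},\qquad\nu\in\cN.
\]
By $\sqrt{a+b}\le\sqrt a+\sqrt b$ and Cauchy--Schwarz,
\[
\int\sqrt{S(f_\nu+r)\cdot Sf_{\mu^*}}\le1-H^2(\nu)+\Big(\int r\Big)^{1/2}\le e^{-H^2(\nu)+1/p}.
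\]
As $\bz$ has density $Tf_{\mu^*}$, Lemma~\ref{lem:aff} gives $\E W_\nu\le e$. By Markov's inequality, $\sum_{\nu\in\cN}W_\nu\le|\cN|e^{1+t}$ with probability at least $1-e^{-t}$. On this event, take any $\mu\in\cP$ and let $\nu\in\cN$ represent its class. By \eqref{eq:ratio} and the monotonicity of $T$,
\[
e^{pH^2(\mu)}\sqrt{\frac{m_\mu(\by)}{m_{\mu^*}(\by)}}\le eW_\nu\le|\cN|e^{2+t}.
\]
Taking logarithms proves \eqref{eq:main} with $L=L_0+2/\log^22$. Finally, \eqref{eq:mlrate} follows because $\log m_{\hat\mu_\ML}(\by)\ge\log m_{\mu^*}(\by)-\varepsilon_p$. \qed

\subsection{Proof of Theorem~\ref{thm:mf}}

(a) Fix $\bv$ and $\mu$, drop them from the notation, and put $M^*:=\sup_\bgamma M_p(\bgamma)$. Since $A$ has zero diagonal and $Q_\bgamma$ is a product measure, $\E_{Q_\bgamma}F=F(\bu(\bgamma))$. Jensen's inequality therefore gives the lower bound:
\[
\log Z_p\ge\E_{Q_\bgamma}F-\dkl(Q_\bgamma\|Q_0)=M_p(\bgamma).
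\]

For the upper bound, first let $G:\R^p\to\R$ be concave. With $\bgamma$ as in Lemma~\ref{lem:match}, Jensen's inequality gives
\begin{equation}\label{eq:concave}
\log\int e^G\,dQ_0\le G(\bu(\bgamma))-\dkl(Q_\bgamma\|Q_0)\le M^*+\sup_{\R^p}\,(G-F).
\end{equation}
If $A=0$, take $G=F$. Otherwise let $s:=(\Tr(A^2)/p)^{1/3}$. Form $B$ from $A$ by keeping the eigenvectors and replacing each eigenvalue $\lambda_i$ by $b_i:=\max(s,-\lambda_i)$. Then $B\succeq s\bI$ and $A+B\succeq0$. For $\bxi\sim N(0,B-s\bI)$, the function
\[
G_\bxi(\bx):=F(\bx)+\bxi^\top\bx-\tfrac12\bx^\top B\bx
\]
is thus concave, and $\sup(G_\bxi-F)=\frac12\bxi^\top B^{-1}\bxi$. On the cube,
\[
\E_\bxi e^{G_\bxi(\bx)}=e^{F(\bx)-s\|\bx\|_2^2/2}\ge e^{F(\bx)-sp/2}.
\]
Integrate this against $Q_0$ and apply \eqref{eq:concave} to each $G_\bxi$. We obtain
\[
e^{-sp/2}Z_p\le e^{M^*}\,\E_\bxi e^{\bxi^\top B^{-1}\bxi/2}
=e^{M^*}\prod_{i=1}^p\Big(1-\frac{b_i-s}{b_i}\Big)^{-1/2}
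=e^{M^*}\prod_{i=1}^p\Big(\frac{b_i}s\Big)^{1/2}.
\]
Since $\log(b_i/s)=\log\max(1,-\lambda_i/s)\le\lambda_i^2/s^2$, it follows that
\[
\log Z_p-M^*\le\frac{sp}2+\frac{\Tr(A^2)}{2s^2}=p^{2/3}\,\Tr(A^2)^{1/3}.
\]

(b) By \eqref{eq:evidence} and part (a),
\[
\log m_{\hat\mu_\MF}(\by)\ge\ell(\hat\mu_\MF)\ge\ell(\mu^*)-\varepsilon_p\ge\log m_{\mu^*}(\by)-p^{2/3}\,\Tr(A^2)^{1/3}-\varepsilon_p.
\]
Insert this in \eqref{eq:main}. \qed

\section{Proof of Theorem~\ref{thm:post}}\label{sec:proof3}

We use Marton's inequality \cite{Mar}: if $P$ and $Q$ are probability measures on the cube and $Q$ is a product measure, then
\begin{equation}\label{eq:marton}
d_{W_1}(P,Q)\le\sqrt{2p\,\dkl(P\|Q)}.
\end{equation}
Write $F:=F_\bw$, $Q_\bgamma:=Q^{\mu^*}_\bgamma$, $\bu:=\bu^{\mu^*}$, $M:=M_p(\cdot,\bw,\mu^*)$, $M^*:=\sup M$ and $Z:=Z_p(\bw,\mu^*)$.

\medskip\noindent\textbf{Step (1). The oracle posterior.} We read off posterior moments by perturbing the exponent, a standard device in statistical mechanics. Let
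\[
q(\bx):=\bh^\top\bx-\tfrac\theta2\bx^\top A\bx,
\]
where $\theta\in\{0,1\}$ and $\bh\in[-2,2]^p$ may depend on the data. We claim that
\begin{equation}\label{eq:moment}
\E_\pi q\le q(\bu^*)+o_P(p).
\end{equation}
On the cube, $q$ is $K\sqrt p$-Lipschitz for $\|\cdot\|_2$, with $K:=2+C_2$. Fix $\delta>0$, take $\eta$ from Definition~\ref{def:sep}, and put $s:=\eta/(2K)$. On the event in that definition,
\[
M(\bgamma)+sq(\bu(\bgamma))\le M^*+sq(\bu^*)+sKp\sqrt\delta\qquad\text{for all }\bgamma.
\]
Indeed, if $\|\bu(\bgamma)-\bu^*\|_2^2\le\delta p$, this is the Lipschitz bound. Otherwise $M$ loses at least $\eta p$, while $sq$ gains at most $2sKp=\eta p$. Now apply Jensen's inequality, followed by Theorem~\ref{thm:mf}(a) for $F$ and for $F+sq$, whose matrix is $(1+s\theta)A$:
\[
s\,\E_\pi q\le\log\int e^{F+sq}\,dQ_0-\log Z\le sq(\bu^*)+sKp\sqrt\delta+o(p).
\]
Since $\delta$ is arbitrary, \eqref{eq:moment} follows.

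For $(\bh,\theta)=(\widetilde\bu-\bu^*,0)$, the bound \eqref{eq:moment} says that $\|\widetilde\bu-\bu^*\|_2^2=o_P(p)$. For $(\bh,\theta)=(0,1)$, it then gives
\[
\E_\pi F-F(\widetilde\bu)=\E_\pi q-q(\widetilde\bu)\le q(\bu^*)-q(\widetilde\bu)+o_P(p)=o_P(p).
\]
By Lemma~\ref{lem:match} with $G=F$, and since $M(\widetilde\btau)\le\log Z$,
\[
\dkl(\pi\|Q_{\widetilde\btau})=\E_\pi F-F(\widetilde\bu)+M(\widetilde\btau)-\log Z\le o_P(p).
\]
Together with \eqref{eq:marton}, this proves every assertion that does not involve $\mu^{(p)}$.

\medskip\noindent\textbf{Step (2). Changing the prior.} For any prior $\mu$,
\[
\frac{\partial}{\partial\gamma_i}M_p(\bgamma,\bw,\mu)=\mathrm{Var}(\mu_{\gamma_i,d_i})\,\big(\bw-A\bu^\mu(\bgamma)-\bgamma\big)_i.
\]
As $\bu^\mu$ is bounded, $M_p$ is nonincreasing in $|\gamma_i|$ beyond a threshold, so its supremum is attained. If $\mu$ is not a point mass, every maximizer satisfies $\bgamma=\bw-A\bu^\mu(\bgamma)$. It therefore lies in the ball
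\[
\mathcal B:=\{\bgamma:\|\bgamma\|_2\le R\},\qquad R:=\|\bw\|_2+C_2\sqrt p.
\]
This applies to $\mu^*$ and, with probability tending to one, to $\mu^{(p)}$. Moreover $R=O_P(\sqrt p)$, because $\E\|\bw\|_2^2\le(C_2^2+C_2)p$.

To compare the two priors on $\mathcal B$, put
\[
\Delta(\gamma,d):=d_{W_1}(\mu^{(p)}_{\gamma,d},\mu^*_{\gamma,d})+\big|\dkl(\mu^{(p)}_{\gamma,d}\|\mu^{(p)}_{0,d})-\dkl(\mu^*_{\gamma,d}\|\mu^*_{0,d})\big|.
\]
Each divergence here lies in $[0,2|\gamma|]$, so $\Delta\le2+2|\gamma|$. For continuous $\psi$, the integral $\int\psi(b)e^{\gamma b-db^2/2}\,d\mu(b)$ is jointly continuous in $(\mu,\gamma,d)$. Hence so are $\mu_{\gamma,d}$ and $\dkl(\mu_{\gamma,d}\|\mu_{0,d})$, and $\Delta\to0$ in probability uniformly on compact sets. These two facts give
\[
\omega_p:=\sup_{\gamma\in\R,\ d\in[C_1,C_2]}\frac{\Delta(\gamma,d)}{1+\gamma^2}=o_P(1).
\]
The means of two laws on $[-1,1]$ differ by at most their $d_{W_1}$ distance, and by at most $2$. So, uniformly over $\bgamma\in\mathcal B$,
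\begin{equation}\label{eq:close}
\tfrac12\|\bu^{\mu^{(p)}}(\bgamma)-\bu(\bgamma)\|_2^2\le\sum_{i=1}^p\Delta(\gamma_i,d_i)\le\omega_p(p+R^2)=o_P(p).
\end{equation}
Since $F$ is $R$-Lipschitz on the cube, \eqref{eq:close} gives $\sup_{\mathcal B}|M_p(\cdot,\bw,\mu^{(p)})-M|=o_P(p)$. Both functions are maximized in $\mathcal B$, so $M(\btau)\ge M^*-o_P(p)$. Definition~\ref{def:sep} now yields $\|\bu(\btau)-\bu^*\|_2^2=o_P(p)$. With \eqref{eq:close}, this completes (i).

\medskip\noindent\textbf{Step (3). The estimated posterior.} For fixed $d$, the laws $\mu^*_{\gamma,d}$ have monotone likelihood ratio and are therefore stochastically ordered. So the $d_{W_1}$ distance between two of them is the distance between their means. Coupling coordinate by coordinate,
\[
d_{W_1}(Q^{\mu^{(p)}}_\btau,Q_{\widetilde\btau})\le\sum_{i=1}^p\Delta(\tau_i,d_i)+\|\bu(\btau)-\widetilde\bu\|_1.
\]
The first term is $o_P(p)$ by \eqref{eq:close}. So is the second, because $\bu(\btau)$ and $\widetilde\bu$ are both within $o_P(\sqrt p)$ of $\bu^*$ in $\|\cdot\|_2$. Step (1) and the triangle inequality complete (iii). \qed

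\end{document}
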